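\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amscd}
\usepackage[margin=3cm]{geometry}

\newtheorem*{thmintro}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Jord}{\mathrm{Jord}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\dSc}{\widehat{\mathrm{Sc}}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tTr}{\widetilde{\mathrm{Tr}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fj}{\mathfrak{j}}
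\newcommand{\hG}{\widehat{G}}
\newcommand{\hL}{\widehat{L}}

\title[The dual Bernstein centre without Hecke algebras]{The dual Bernstein centre of classical groups\\ without Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a split symplectic or special orthogonal $p$-adic group, Moussaoui matched the Bernstein blocks with blocks of enhanced Langlands parameters, and deduced that the Langlands correspondence is compatible with parabolic induction. We give a short proof in which the bijection is Arthur's correspondence itself. Two operations shrink an enhanced parameter: removing a Levi factor, and lowering one Jordan block by two. Each has the same effect on the cuspidal supports of the two sides, and an induction on the rank concludes.
\end{abstract}

\subjclass[2020]{22E50, 20G10}
\keywords{Langlands correspondence, Bernstein centre, Jacquet module, generalized Springer correspondence}
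\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field and $G$ one of the split groups $\Sp_{2n}(F)$, $\SO_{2n+1}(F)$, $\SO_{2n}(F)$. An irreducible smooth representation $\pi$ of $G$ has a cuspidal support $\Sc(\pi)$, which lies in the set $\Omega(G)$ of conjugacy classes of pairs $(L,\sigma)$ with $L$ a Levi subgroup and $\sigma$ irreducible supercuspidal. Taking $\sigma$ up to unramified twist gives an inertial class $\fs=[L,\sigma]$ and a block $\Irr(G)_{\fs}$. The twists of $\sigma$ form a torus $T_{\fs}$, whose stabilizer in $N_G(L)/L$ is written $W_{\fs}$.

On the dual side, let $W_F'=W_F\times\SL_2(\C)$. An enhanced parameter is a Langlands parameter $\phi:W_F'\to\hG$ together with an irreducible representation $\eta$ of $\mathcal S_\phi=\pi_0(Z_{\hG}(\phi)/Z_{\hG})$. Their $\hG$-conjugacy classes form a set $\Phi_e(G)$. The infinitesimal character of $\phi$ is
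\[
\lambda_\phi(w)=\phi\bigl(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2})\bigr).
\]
Using the generalized Springer correspondence, Moussaoui \cite{Mou} defined a set $\Omega_e(G)$ of classes of cuspidal triples $(\hL,\varphi,\varepsilon)$ and a support map $\dSc:\Phi_e(G)\to\Omega_e(G)$. As above one gets inertial classes $\fj$, blocks $\Phi_e(G)_{\fj}$, tori $\mathcal T_{\fj}$ and finite groups $\mathcal W_{\fj}$. We prove the main theorem of \cite{Mou} in the following form.

\begin{thmintro}
Let $G$ be a split classical group.
\begin{enumerate}
\item Under the Langlands correspondence, the supercuspidal representations of a Levi subgroup are those with a cuspidal enhanced parameter. If $\fs$ corresponds to $\fj$, then $T_{\fs}\simeq\mathcal T_{\fj}$ and $W_{\fs}\simeq\mathcal W_{\fj}$, compatibly with the actions.
\item The correspondence restricts to a bijection $\Irr(G)_{\fs}\to\Phi_e(G)_{\fj}$. It matches discrete series with discrete parameters and tempered representations with bounded parameters, and the following square commutes:
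\[
\begin{CD}
\Irr(G)_{\fs} @>{\sim}>> \Phi_e(G)_{\fj}\\
@V{\Sc}VV @VV{\dSc}V\\
T_{\fs}/W_{\fs} @>{\sim}>> \mathcal T_{\fj}/\mathcal W_{\fj}.
\end{CD}
\]
\item If $\sigma$ is supercuspidal and $\pi$ is an irreducible subquotient of $i_P^G(\sigma)$, the parameters of $\pi$ and $\sigma$ have $\hG$-conjugate infinitesimal characters.
\end{enumerate}
\end{thmintro}

The correspondence is Arthur's \cite{Art}. For $\SO_{2n}$ it is defined only up to the outer automorphism, and the assertion is that it lifts to a bijection $\Irr(G)\to\Phi_e(G)$ with these properties. Statement (3) was conjectured by Vogan \cite{Vog} and Haines \cite{Hai}.

The proof in \cite{Mou} starts from M\oe glin's description of the supercuspidal representations and of their reducibility points \cite{Moe11,Moe14}. It passes to affine Hecke algebras by Heiermann's equivalence \cite{Hei}, reduces to graded Hecke algebras, and applies Lusztig's geometric classification of their modules. A separate argument, based on \cite{MT} and \cite{Xu}, relates the support map to Arthur's parametrization of the discrete series. Aubert, Moussaoui and Solleveld \cite{AMS} extended the method to more groups, and identified the resulting bijection with the endoscopic one through a study of normalized intertwining operators. Dat, Helm, Kurinczuk and Moss \cite[Prop.~7.9]{DHKM} gave another proof of (3), by Plancherel measures and a converse theorem. That statement does not involve $\eta$, so it does not separate the blocks.

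The proof below uses no Hecke algebra, reducibility point or Plancherel measure. It assumes neither M\oe glin's classification of supercuspidal representations nor the M\oe glin--Tadi\'c classification. Besides standard facts on $\GL_n$ and on parabolic induction, it has three inputs:
\begin{itemize}
\item Arthur's theorem, which defines the correspondence;
\item Lusztig's symbols, which describe the generalized Springer correspondence;
\item the general fact that endoscopic transfer commutes with Jacquet functors.
\end{itemize}
All three already enter \cite{Mou}, directly or through \cite{Xu}. Like the earlier proofs, ours takes Arthur's theorem as given; see \cite{AGIKMS,HD} for its status.

The idea is as follows. If a parameter is not discrete, it comes from a Levi subgroup. If it is discrete but not cuspidal, some summand $\rho\boxtimes S_a$ can be lowered to $\rho\boxtimes S_{a-2}$ while keeping its sign, and this operation computes a Jacquet module. Lusztig's cuspidal support depends only on an alternating sum of the signs, which neither step changes.

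The Jacquet module formula (Proposition~\ref{jac}) and the method of its proof are due to M\oe glin and to Xu \cite[Lemmas 7.2 and 7.3]{Xu}; we include the proof. M\oe glin also used Jacquet functors to pass from discrete to non-discrete parameters, see \cite{Ato}. The alternating sum appears in \cite[\S1.3]{Wal} and, for distinguished classes, in \cite[\S5]{Mou}. Our contribution is to notice that these two facts suffice, once a lowering is allowed to land on a non-discrete parameter. There is then no need to embed discrete series in representations induced from segments, as in \cite{MT,Xu}, or to construct a second parametrization and compare it with Arthur's.

Section~2 states the three inputs. Section~3 concerns parameters only, and constructs $\dSc$ from the two reductions. Section~4 proves the theorem. Section~5 checks that $\dSc$ is the map defined in \cite{Mou}. No result of that paper is used.

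\section{Preliminaries}

\subsection{Generalized Springer correspondence}\label{springer}

Let $H=\Sp_m(\C)$ or $\Or_m(\C)$. A unipotent element $u\in H^\circ$ determines a partition of $m$. Call a part \emph{good} if it is even and $H$ is symplectic, or odd and $H$ is orthogonal. A character $\eta$ of $A_H(u)=\pi_0(Z_H(u))$ amounts to a sign $\eta(a)$ for each distinct good part $a$. We call $(u,\eta)$ a \emph{signed partition}.

By \cite[\S\S10--13]{Lus}, the restriction of $\eta$ to $A_{H^\circ}(u)$ is cuspidal exactly in the following cases, where $t\geqslant0$:
\begin{equation}\label{list}
\begin{array}{lll}
H\text{ symplectic}: & (2,4,\dots,2t), & \eta(2j)=(-1)^j;\\
H\text{ orthogonal}: & (1,3,\dots,2t-1), & \text{with alternating signs.}
\end{array}
\end{equation}
The group $\GL_m(\C)$ has a cuspidal pair only for $m=1$.

List the good parts of $u$ with their repetitions as $a_1\geqslant\dots\geqslant a_k$. Put $e=0$ if $H$ is orthogonal and $m$ is even, and $e=1$ otherwise. The \emph{defect} of $(u,\eta)$ is
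\begin{equation}\label{defect}
d(u,\eta)=e+2\sum_{i\,:\,\eta(a_i)=-1}(-1)^i .
\end{equation}
In the first line of \eqref{list} the defect is $t+1$ for $t$ even and $-t$ for $t$ odd, so each odd integer occurs once. In the second line it is $\pm t$, with the sign of the largest part, so each integer occurs once. Hence a signed partition has the same defect as exactly one member of \eqref{list} of the same kind. We call that member its \emph{core}.

\begin{lemm}\label{core}
The cuspidal support of $(u,\eta|_{A_{H^\circ}(u)})$ is the cuspidal pair given by the core, on a Levi subgroup $(\C^\times)^\ell\times\Sp_{m'}(\C)$ or $(\C^\times)^\ell\times\SO_{m'}(\C)$.
\end{lemm}

\begin{proof}
This is clear if $H^\circ$ is a torus or trivial. Otherwise Lusztig \cite[\S\S11--13]{Lus} attaches to the pair a symbol, consisting of two finite sets of non-negative integers $A$ and $B$, with the following properties.
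\begin{itemize}
\item For $\eta=1$ we have $|A|-|B|=e$, and the entries in weakly decreasing order alternate between the two rows, starting with $A$.
\item The symmetric difference $A\triangle B$ is a union of maximal intervals. Discard the one containing $0$ if $H$ is symplectic. The intervals then correspond, in order, to the distinct good parts, and their lengths are the multiplicities.
\item The symbol of $\eta$ is obtained from that of $1$ by moving to the other row each entry of the intervals with $\eta(a)=-1$.
\item If $d=|A|-|B|$, the Levi subgroup of the cuspidal support has $m'=d(d-1)$ in the symplectic case and $m'=d^2$ in the orthogonal case.
\end{itemize}
For $\eta=1$, an entry common to both rows occupies two adjacent places. So the elements $c_1>c_2>\cdots$ of $A\triangle B$ also alternate, starting with $A$. For $i\leqslant k$ the entry $c_i$ lies in the interval of $a_i$, and moving it changes $|A|-|B|$ by $2(-1)^i$. Thus $d=d(u,\eta)$. Therefore $(u,\eta)$ and its core have the same $m'$, and by \eqref{list} the Levi subgroup carries only one cuspidal pair.
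\end{proof}

\subsection{Langlands correspondence}

Let $N$ be the dimension of the standard representation of $\hG$. For $G=\SO_{2n}$ with $n\geqslant1$, let $\theta$ be the outer automorphism of $G$, and of $\hG$, that comes from the full orthogonal group. In the other cases let $\theta=1$. A bar denotes a set of $\theta$-orbits.

For the split group $\SO_2$ the theorem is class field theory. When this group occurs in an induction we regard it as $\GL_1\times\SO_0$. So, as a classical group, it has no discrete parameter and no discrete series or supercuspidal representation.

We identify irreducible representations of $W_F$ with supercuspidal representations of general linear groups \cite{HT,Hen}. This respects twists and contragredients. Let $S_a$ be the irreducible $a$-dimensional representation of $\SL_2(\C)$, with $S_0=0$. Then $\rho\boxtimes S_a$ corresponds to $\St(\rho,a)$, the irreducible subrepresentation of $\rho|\cdot|^{(a-1)/2}\times\dots\times\rho|\cdot|^{(1-a)/2}$.

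The following facts are in \cite[\S\S4 and 8]{GGP}. Up to $\theta$, a parameter $\phi$ is an $N$-dimensional representation of $W_F'$ with trivial determinant, symplectic or orthogonal as $\hG$ is. Let $\Jord(\phi)$ be the set of $(\rho,a)$ such that $\rho\boxtimes S_a$ occurs in $\phi$ and is self-dual of that same type. We call these the \emph{Jordan blocks} of $\phi$. The parameter is discrete when it is a sum of distinct Jordan blocks.

The centralizer of $\phi$ in the full isometry group has component group
\[
A_\phi^+=\prod_{(\rho,a)\in\Jord(\phi)}\langle z_{\rho,a}\rangle,
\qquad z_{\rho,a}^2=1,\qquad \det z_{\rho,a}=(-1)^{a\dim\rho}.
\]
The class of an involution is the product of the $z_{\rho,a}$ over the Jordan blocks of its $(-1)$-eigenspace, counted with multiplicity. We represent an enhancement by a character $\eta$ of $A_\phi^+$ that is trivial on the class of $-1$, and write $\eta(\rho,a)=\eta(z_{\rho,a})$. The representative is unique, except that for $\SO_{2n}$ the characters $\eta$ and $\eta\cdot\det$ give the same enhancement. For that group, $(\phi,\eta)$ is fixed by $\theta$ if and only if $\phi$ has a self-dual irreducible summand of odd dimension.

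An element $s\in Z_{\hG}(\phi)$ with $s^2=1$ splits $\phi$ into eigenspaces $\phi_1\oplus\phi_2$. Put $\chi_i=\det\phi_i$ if $\dim\phi_i$ is odd, and $\chi_i=1$ otherwise. Then $\phi_i\chi_i$ is a parameter of a quasi-split classical group $G_i$, and $G_1\times G_2$ is an endoscopic group of $G$. A factor $G_i$ may be a non-split even orthogonal group, whose parameters have a fixed non-trivial determinant. Theorems~\ref{arthur} and \ref{transfer} hold for these groups too.

Let $R(G)$ be the complex vector space with basis $\overline{\Irr}(G)$. Its elements are viewed as characters on $\theta$-invariant test functions. We write $\Tr$ for the transfer of stable characters from $G_1\times G_2$ to $G$, and $\tTr$ for the transfer from $G$ to twisted $\GL_N$. They are normalized by a $\theta$-stable Whittaker datum, fixed throughout and inherited by Levi subgroups. For $\phi$ bounded, $\Pi_\phi$ is the corresponding representation of $\GL_N(F)$ and $\widetilde\Pi_\phi$ its Whittaker-normalized twisted character.

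\begin{theo}[Arthur]\label{arthur}
There is a bijection $(\phi,\eta)\mapsto\pi(\phi,\eta)$ from $\overline\Phi_e(G)$ to $\overline{\Irr}(G)$ with the following properties.
\begin{enumerate}
\item[(A1)] Discrete parameters correspond to discrete series, and bounded parameters to tempered representations. Corresponding $\theta$-orbits have the same size.
\item[(A2)] Let $\phi=\xi\oplus\phi^-\oplus\xi^\vee$ with $\phi^-$ discrete and $\xi=\bigoplus_{i=1}^r\rho_i\boxtimes S_{a_i}$. Then $\pi(\phi,\eta)$ occurs in
$\St(\rho_1,a_1)\times\dots\times\St(\rho_r,a_r)\rtimes\pi(\phi^-,\eta|_{A^+_{\phi^-}})$.
\item[(A3)] For $\phi$ bounded, $\Theta_\phi=\sum_\eta\pi(\phi,\eta)$ is stable and $\tTr\,\Theta_\phi=\widetilde\Pi_\phi$. The map $\tTr$ is injective on stable elements of $R(G)$.
\item[(A4)] For $\phi$ bounded and $s$ as above,
$\Tr(\Theta_{\phi_1\chi_1}\otimes\Theta_{\phi_2\chi_2})=\sum_\eta\eta(s)\,\pi(\phi,\eta)$.
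\end{enumerate}
The sums run over the characters of $\mathcal S_\phi$.
\end{theo}

For tempered representations, see \cite[Thms.~1.5.1, 2.2.1, 2.2.4, Cor.~2.1.2 and \S2.4]{Art} and the account in \cite[\S\S2 and 4]{Xu}. The bijection is extended to all representations by the Langlands classification, which gives (A2) in general. The statement on orbits extends as well. Indeed, for $\SO_{2n}$, an object on either side is $\theta$-fixed exactly when its tempered classical component belongs to some $\SO_{2n_0}$ with $n_0\geqslant1$ and is $\theta$-fixed.

\subsection{Jacquet modules and transfer}

Let $\tau$ be an irreducible supercuspidal representation of $\GL_k(F)$, not necessarily unitary, and let $\GL_k\times G^-$ be a standard Levi subgroup of $G$. For $\pi$ irreducible, let $D_\tau\pi$ be the sum, with multiplicities, of the $\pi^-$ such that $\tau\boxtimes\pi^-$ occurs in the normalized Jacquet module of $\pi$. For split $\SO_{2k}$ we add the contributions of $\pi$ and $\theta\pi$, to account for the two Siegel parabolic subgroups. This defines $D_\tau:R(G)\to R(G^-)$. If there is no such Levi subgroup, put $D_\tau=0$. We never apply $D_\tau$ to split $\SO_2$.

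For twisted $\GL_N$, take the Jacquet module of type $(k,N-2k,k)$, keep the constituents $\tau\boxtimes\Pi\boxtimes\tau^\vee$, and drop the two outer factors. This gives a map $\widetilde D_\tau$ from twisted characters of $\GL_N$ to twisted characters of $\GL_{N-2k}$.

\begin{theo}[{\cite{Hir}, \cite[\S6 and App.~C]{Xu}}]\label{transfer}
Suppose that none of $G,G_1,G_2$ is split $\SO_2$. The maps $D_\tau$ preserve stability, and for stable $\Theta\in R(G)$ and $\Theta_i\in R(G_i)$,
\begin{align}
\widetilde D_\tau\,\tTr\,\Theta&=\tTr\,D_\tau\Theta,\label{tw}\\
D_\tau\Tr(\Theta_1\otimes\Theta_2)&=\Tr(D_{\tau\chi_1}\Theta_1\otimes\Theta_2)+\Tr(\Theta_1\otimes D_{\tau\chi_2}\Theta_2).\label{leibniz}
\end{align}
\end{theo}

No Langlands parameter appears in this statement. It is a case of a general result, which comes from Casselman's formula for the character of a Jacquet module and the descent of transfer factors to Levi subgroups.

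\section{Dual Bernstein centre}

\subsection{Cuspidal parameters}

The centralizer of $\phi(W_F)$ in the full isometry group is a product. It has a general linear factor for each pair $\rho\not\simeq\rho^\vee$ of constituents, and a symplectic or orthogonal factor $H_\rho$ for each self-dual constituent $\rho$. The element $u=\phi\bigl(1,\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\bigr)$ has a component $u_\rho\in H_\rho$, with one part $a$ for each summand $\rho\boxtimes S_a$ of $\phi$. This part is good exactly when $(\rho,a)\in\Jord(\phi)$. So $(\phi,\eta)$ gives a signed partition $(u_\rho,\eta(\rho,\cdot))$ for each self-dual $\rho$.

Following \cite[\S3.1]{Mou}, an enhanced parameter is \emph{cuspidal} if it is discrete and $(u,\eta)$ restricts to a cuspidal pair of $Z_{\hG}(\phi(W_F))^\circ$. For $G$, this means that $\phi$ is discrete and that all its signed partitions belong to \eqref{list}. For $\GL_n$, it means that $\phi$ is an irreducible representation of $W_F$.

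A \emph{cuspidal triple} $(\hL,\varphi,\varepsilon)$ is a cuspidal enhanced parameter of a Levi subgroup. It therefore has the form
\[
\hL=\GL_{n_1}(\C)\times\dots\times\GL_{n_r}(\C)\times\hG',\qquad\varphi=(\tau_1,\dots,\tau_r;\varphi'),
\]
with the $\tau_i$ irreducible representations of $W_F$ and $(\varphi',\varepsilon)$ cuspidal. We call $(\varphi',\varepsilon)\in\overline\Phi_e(G')$ its \emph{classical part}. An element of $\overline\Omega_e(G)$ amounts to a classical part together with the multiset of pairs $\{\tau_i,\tau_i^\vee\}$. The set $\overline\Omega(G)$ has the same description, with a supercuspidal element of $\overline{\Irr}(G')$ as classical part.

\begin{defi}
The \emph{core} $(\phi^\sharp,\eta^\sharp)$ of $(\phi,\eta)$ is obtained by discarding the summands that are not self-dual and replacing each signed partition by its core.
\end{defi}

\subsection{Two reductions}

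A \emph{reduction} of $(\phi,\eta)$ consists of a non-zero representation $\xi$ of $W_F'$ and an enhanced parameter $(\phi^-,\eta^-)$ of a smaller split group of the same type, obtained in one of two ways.

\smallskip
\noindent\textbf{(R1)} Suppose that $\phi$ is not discrete. Let $\phi^-$ be the sum of its Jordan blocks of odd multiplicity, each taken once. Write $\phi=\xi\oplus\phi^-\oplus\xi^\vee$, and let $\eta^-$ be the restriction of $\eta$.

\smallskip
\noindent\textbf{(R2)} Suppose that $\phi$ is discrete, and let $(\rho,a)\in\Jord(\phi)$ with $a\geqslant2$. Form $\phi^-$ by replacing $\rho\boxtimes S_a$ with $\rho\boxtimes S_{a-2}$. It is bounded, but need not be discrete. Let
\[
p:A_\phi^+\longrightarrow A_{\phi^-}^+
\]
send $z_{\rho,a}$ to $z_{\rho,a-2}$, where $z_{\rho,0}=1$, and each other generator to the one with the same name. This map is surjective, and it respects $\det$ and the class of $-1$. We say that $(\rho,a)$ is \emph{lowerable} if $\eta=\eta^-\circ p$ for some $\eta^-$. In that case $\xi=\rho|\cdot|^{(a-1)/2}$ and $(\phi^-,\eta^-)$ form a reduction.

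\smallskip
In both cases $\det\phi^-=\det\phi$ and $\eta^-(-1)=\eta(-1)$, and replacing $\eta$ by $\eta\cdot\det$ replaces $\eta^-$ by $\eta^-\cdot\det$. So the reductions are well defined on $\overline\Phi_e(G)$.

\begin{lemm}\label{red}
\begin{enumerate}
\item A reduction does not change the core, and $\lambda_\phi\simeq\lambda_\xi\oplus\lambda_{\phi^-}\oplus\lambda_\xi^\vee$.
\item An enhanced parameter has no reduction if and only if it is cuspidal. It is then its own core.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The formula follows from $\lambda_{\rho\boxtimes S_a}=\rho|\cdot|^{(a-1)/2}\oplus\dots\oplus\rho|\cdot|^{(1-a)/2}$. It remains to see that the defects \eqref{defect} are unchanged. The size of each partition changes by an even number, so $e$ is unchanged. In (R1), good parts are deleted in adjacent equal pairs. Such a pair contributes $0$ to the sum, and deleting it shifts the later indices by $2$. In (R2), the sequence of signs is unchanged, except that a final sign $+1$ disappears when $a=2$.

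(2) The kernel of $p$ is generated by $z_{\rho,2}$ if $a=2$, and by $z_{\rho,a}z_{\rho,a-2}$ if $(\rho,a-2)\in\Jord(\phi)$. Otherwise it is trivial. So there is no reduction exactly when $\phi$ is discrete, each block $(\rho,2)$ has sign $-1$, and each block $(\rho,a)$ with $a>2$ is accompanied by $(\rho,a-2)$ with the opposite sign. These conditions describe the list \eqref{list}.
\end{proof}

\subsection{Cuspidal support of an enhanced parameter}

Apply reductions until none is left. By Lemma~\ref{red} the process ends at the core, which is therefore a cuspidal enhanced parameter of a split group of the same type as $G$. Moreover
\begin{equation}\label{lambda}
\lambda_\phi\simeq\lambda_{\phi^\sharp}\oplus\bigoplus_{i=1}^r(\tau_i\oplus\tau_i^\vee)
\end{equation}
for some irreducible representations $\tau_i$ of $W_F$.

\begin{prop}\label{support}
Let $(\phi,\eta)\in\Phi_e(G)$. There is a unique class $(\hL,\varphi,\varepsilon)\in\Omega_e(G)$ whose classical part is $(\phi^\sharp,\eta^\sharp)$ and for which $\lambda_\varphi$ is $\hG$-conjugate to $\lambda_\phi$.
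\end{prop}

\begin{proof}
Equation \eqref{lambda} determines the multiset of pairs $\{\tau_i,\tau_i^\vee\}$. This gives existence and uniqueness up to $\theta$. After applying $\theta$ if necessary, $\lambda_\varphi$ is $\hG$-conjugate to $\lambda_\phi$.

Suppose that $G=\SO_{2n}$ and that the triple and its image under $\theta$ both have this property. Then $\lambda_\varphi$ is $\theta$-fixed, so it has a self-dual irreducible summand of odd dimension. This summand is either some $\tau_i$, or the middle term $\rho$ of a block $(\rho,a)$ of $\phi^\sharp$ with $a$ odd. In the first case take the isometry that exchanges the spaces of $\tau_i$ and $\tau_i^\vee$ and commutes with $\varphi$. In the second take the isometry equal to $-1$ on $\rho\boxtimes S_a$ and to $1$ elsewhere. It has determinant $-1$ and fixes the triple, so the two classes coincide.
\end{proof}

We denote this class by $\dSc(\phi,\eta)$. By uniqueness, $\dSc$ commutes with $\theta$.

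\section{Langlands parametrization of the admissible dual}

\subsection{Jacquet modules of discrete series}

\begin{prop}[M\oe glin, Xu]\label{jac}
Let $\phi$ be discrete. If $\tau=\rho|\cdot|^{(a-1)/2}$ for a lowerable block $(\rho,a)$ of $(\phi,\eta)$, then $D_\tau\pi(\phi,\eta)=\pi(\phi^-,\eta^-)$. For every other $\tau$ we have $D_\tau\pi(\phi,\eta)=0$.
\end{prop}

\begin{proof}
Say that $\tau$ is a \emph{top} of $\phi$ if $\tau=\rho|\cdot|^{(a-1)/2}$ with $(\rho,a)\in\Jord(\phi)$ and $a\geqslant2$. Since $\rho$ is unitary, $\tau$ determines $(\rho,a)$, and hence $\phi^-$. We first show, for a discrete parameter of any quasi-split classical group, that
\begin{equation}\label{stable}
D_\tau\Theta_\phi=\begin{cases}\Theta_{\phi^-}&\text{if $\tau$ is a top of $\phi$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

The representation $\Pi_\phi$ is the product of the $\St(\rho,a)$ over $\Jord(\phi)$. By the geometric lemma and \cite[Prop.~9.5]{Zel}, a constituent $\tau\boxtimes\Pi\boxtimes\tau^\vee$ of its Jacquet module arises by removing $\tau$ from the upper end of a segment and $\tau^\vee$ from the lower end of a segment. The segments are self-dual and distinct, so both are removed from the same segment, which must have length at least $2$. Thus there is no such constituent unless $\tau$ is a top. If it is, there is exactly one, with $\Pi=\Pi_{\phi^-}$, because the remaining product is irreducible \cite[Thm.~9.7]{Zel}.

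By Schur's lemma, the twisting involution acts on this constituent as the Whittaker-normalized one, up to sign. So $\widetilde D_\tau\widetilde\Pi_\phi$ is $\pm\widetilde\Pi_{\phi^-}$ if $\tau$ is a top, and $0$ otherwise. By \eqref{tw} and (A3), formula \eqref{stable} holds up to sign. Both sides have non-negative coefficients, so the sign is $+$.

If $\tau$ is not a top, \eqref{stable} and positivity give $D_\tau\pi(\phi,\eta)=0$ for all $\eta$. Suppose that $\tau$ is the top attached to $(\rho,a)$. Let $s\in Z_{\hG}(\phi)$. Then $s^2=1$, its eigenspaces $\phi_1,\phi_2$ are discrete, and exactly one of them, say $\phi_1$, contains $\rho\boxtimes S_a$. The decomposition $\phi^-=\phi_1^-\oplus\phi_2$ comes from an involution of class $p(s)$. Apply $D_\tau$ to (A4), use \eqref{leibniz} and \eqref{stable}, and then use (A4) for $\phi^-$:
\[
\sum_\eta\eta(s)\,D_\tau\pi(\phi,\eta)
=\Tr(\Theta_{\phi_1^-\chi_1}\otimes\Theta_{\phi_2\chi_2})
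=\sum_{\eta^-}\eta^-(p(s))\,\pi(\phi^-,\eta^-).
\]
This holds for every $s$, and $p$ induces a surjection $\mathcal S_\phi\to\mathcal S_{\phi^-}$. The characters of $\mathcal S_\phi$ are linearly independent. Hence $D_\tau\pi(\phi,\eta)$ is $\pi(\phi^-,\eta^-)$ if $\eta=\eta^-\circ p$, and is $0$ if $\eta$ does not factor through $p$.
\end{proof}

We recover M\oe glin's classification \cite{Moe11}.

\begin{coro}\label{cusp}
The representation $\pi(\phi,\eta)$ is supercuspidal if and only if $(\phi,\eta)$ is cuspidal.
\end{coro}

\begin{proof}
Both conditions force $\phi$ to be discrete. If $\pi$ is not supercuspidal, then $\pi$ or $\theta\pi$ embeds in some $\tau_1\times\dots\times\tau_r\rtimes\sigma$ with supercuspidal factors and $r\geqslant1$, so $D_{\tau_1}\pi\neq0$. Thus $\pi$ is supercuspidal exactly when every $D_\tau\pi$ vanishes. Now apply Proposition~\ref{jac} and Lemma~\ref{red}(2).
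\end{proof}

\subsection{The Bernstein centre and its dual}

By (A1), the bijection of Corollary~\ref{cusp} lifts to a $\theta$-equivariant bijection between supercuspidal representations and cuspidal enhanced parameters. Fix any such lift for each group $G'$ of the same type as $G$. There is a choice only for even orthogonal groups. The next proposition is part (1) of the theorem.

\begin{prop}\label{omega}
These bijections and the correspondence for general linear groups induce a $\theta$-equivariant bijection $\rec_\Omega:\Omega(G)\to\Omega_e(G)$ that respects inertial classes. If $\fs$ corresponds to $\fj$, they induce isomorphisms $T_{\fs}\simeq\mathcal T_{\fj}$ and $W_{\fs}\simeq\mathcal W_{\fj}$ compatible with the actions.
\end{prop}

\begin{proof}
For a block diagonal Levi subgroup $L=\prod\GL_{n_i}\times G'$, with $G'\neq\SO_2$, the product of the bijections is a bijection $\rec_L$ on cuspidal objects. It commutes with unramified twists.

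Let $W$ be the Weyl group of the diagonal torus $T$, and $W^+=\langle W,\theta\rangle$ the group of signed permutations. Suppose that $w\in W^+$ carries one block diagonal Levi subgroup to another. Up to inner automorphisms, it permutes the linear factors, applies transpose-inverse to some of them, and applies a power of $\theta$ to $G'$. It acts in the same way on the dual side, so it commutes with the maps $\rec_L$. These maps therefore extend to a $W^+$-equivariant family indexed by all Levi subgroups $L\supset T$.

Passing to $W$-orbits gives $\rec_\Omega$. Restricting $\rec_L$ to the twists of $\sigma$ gives $T_{\fs}\simeq\mathcal T_{\fj}$. By equivariance, these two tori have the same stabilizer in $N_G(L)/L\simeq N_{\hG}(\hL)/\hL$, and the isomorphism commutes with it.
\end{proof}

\subsection{Parametrization of the admissible dual}

\begin{theo}\label{main}
There is a $\theta$-equivariant bijection $\rec:\Irr(G)\to\Phi_e(G)$ that induces Arthur's bijection on $\theta$-orbits and satisfies
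\[
\dSc\circ\rec=\rec_\Omega\circ\Sc .
\]
\end{theo}

\begin{proof}
We first prove, by induction on $N$, that
\begin{equation}\label{goal}
\rec_\Omega\,\Sc\,\pi(\phi,\eta)=\dSc(\phi,\eta)\quad\text{in }\overline\Omega_e(G).
\end{equation}
If $(\phi,\eta)$ is cuspidal, this is Corollary~\ref{cusp}. Otherwise choose a reduction $(\xi,\phi^-,\eta^-)$, and decompose $\lambda_\xi$ into irreducibles $\tau_1\oplus\dots\oplus\tau_r$. By Lemma~\ref{red}(1), $\dSc(\phi,\eta)$ is obtained from $\dSc(\phi^-,\eta^-)$ by adjoining $\tau_1,\dots,\tau_r$.

The cuspidal support of $\pi(\phi,\eta)$ is obtained from that of $\pi(\phi^-,\eta^-)$ in the same way. For (R1) this follows from (A2). For (R2) it follows from Proposition~\ref{jac}, since $\xi\boxtimes\pi(\phi^-,\eta^-)$ occurs in a Jacquet module of $\pi(\phi,\eta)$. The induction hypothesis now gives \eqref{goal}. If $\theta=1$, the proof is complete.

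For $\SO_{2n}$, choose a representative $\pi$ of each orbit in $\Irr(G)$. By \eqref{goal}, the corresponding orbit in $\Phi_e(G)$ contains an element $y$ with $\dSc(y)=\rec_\Omega\Sc(\pi)$. Put $\rec(\pi)=y$ and $\rec(\theta\pi)=\theta y$. The two orbits have the same size by (A1), so $\rec$ is well defined and bijective. The identity also holds at $\theta\pi$, because $\Sc$, $\dSc$ and $\rec_\Omega$ commute with $\theta$.
\end{proof}

\begin{proof}[Proof of parts (2) and (3) of the theorem]
The block $\Irr(G)_{\fs}$ is the inverse image of $T_{\fs}/W_{\fs}$ under $\Sc$, and $\Phi_e(G)_{\fj}$ is that of $\mathcal T_{\fj}/\mathcal W_{\fj}$ under $\dSc$. So Theorem~\ref{main} gives the bijection and the commutative square. The assertions on discrete series and tempered representations are (A1).

If $\pi$ is a subquotient of $i_P^G(\sigma)$ with $\sigma$ supercuspidal, then $\dSc(\rec\,\pi)$ is the class of the enhanced parameter of $\sigma$. By Proposition~\ref{support}, the two infinitesimal characters are $\hG$-conjugate.
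\end{proof}

\section{Comparison of cuspidal supports}

It remains to identify $\dSc$ with the map of \cite[\S\S3.3--3.4]{Mou}, which is defined as follows. The generalized Springer correspondence attaches to $(u,\eta)$ a Levi subgroup $M$ of $Z_{\hG}(\phi(W_F))^\circ$ and a cuspidal pair $(v,\varepsilon_0)$ of $M$. With $A=Z_M^\circ$, one puts
\[
\hL=Z_{\hG}(A),\qquad\varphi(w,x)=\phi(w,1)\,\chi(w)\,\gamma(x).
\]
Here $\gamma:\SL_2(\C)\to M$ is attached to $v$, and $\chi:W_F\to A$ is unramified and such that $\lambda_\varphi=\lambda_\phi$. Finally $\varepsilon$ is obtained by extending $\varepsilon_0$ from the special orthogonal factors of $M$ to the full orthogonal groups.

The classical factor of $\hL$ acts on the subspace fixed by $A$, where $\chi$ is trivial. By Lemma~\ref{core}, the restriction of $\varphi$ to this subspace is $\phi^\sharp$, and $\varepsilon_0$ is the restriction of $\eta^\sharp$. By Proposition~\ref{support}, the triple is therefore $\dSc(\phi,\eta)$, provided that the extension chosen is $\eta^\sharp$.

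That extension involves a convention. For a factor $\Or_m(\C)$ with non-empty core, \cite[App.~A]{Mou} matches the two extensions of $\eta|_{A_{\SO_m}(u_\rho)}$ with the two extensions of $\varepsilon_0$, preserving the value at $-1$. For discrete parameters, \cite[\S5.3]{Mou} fixes the matching: one cancels consecutive parts of equal sign and copies the remaining signs onto $(1,3,\dots,2t-1)$. This preserves \eqref{defect}, so it is our convention.

The block bijection does not depend on this choice. For $m$ odd, the value at $-1$ forces the matching. For $m$ even, another matching differs from ours by reversing all the signs $\eta(\rho,\cdot)$ for certain pairs $(u_\rho,\eta|_{A_{\SO_m}(u_\rho)})$. These reversals define an involution $\kappa$ of $\Phi_e(G)$ that does not change $\phi$, and the resulting support map is $\dSc\circ\kappa$. Parts (2) and (3) of the theorem then hold with $\kappa\circ\rec$ in place of $\rec$.

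\begin{exem}
Let $G=\Sp_8(F)$ and $\phi=S_1\oplus S_3\oplus S_5$. The four enhancements have signs $(+,+,+)$, $(-,-,+)$, $(+,-,-)$ and $(-,+,-)$, with defects $1,1,1$ and $-3$. The last has no reduction and gives a supercuspidal representation. For $(+,-,-)$, lowering $S_5$ removes $|\cdot|^2$ and leaves the non-discrete parameter $S_1\oplus S_3\oplus S_3$. Then (R1) removes $\xi=S_3$. The cuspidal support is the character $|\cdot|^2\boxtimes|\cdot|\boxtimes1\boxtimes|\cdot|^{-1}$ of the diagonal torus.
\end{exem}

\end{document}
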